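\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\U}{\mathbf{U}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Modf}{\mathbf{Modf}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Knc}{K^{-\infty}}
\newcommand{\Gnc}{G^{-\infty}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{ThmPlain}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Splitting the assembly map in $G$-theory]
{Splitting the assembly map in controlled algebraic $G$-theory}
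\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlsson and Goldfarb showed that the $G$-theory assembly map with
Noetherian coefficients is split injective for groups of finite
asymptotic dimension with a finite classifying space. We give a short
proof. It cuts filtered modules in the derived category of all filtered
modules, where the pieces need no special properties. From $K$-theory
it uses only the general localization and product theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $G$-theory of a Noetherian ring $R$ is built from all finitely
generated modules. Group rings are seldom Noetherian, so for them one
has to decide which modules and which exact sequences to admit. Carlsson
and Goldfarb \cite{CG11} make this decision geometrically. A generating
set filters an $R[\Gamma]$-module by the subsets of $\Gamma$, and
conditions on this filtration single out an exact category
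$\B(R[\Gamma])$. Its nonconnective $K$-theory is written
$\Gnc(R[\Gamma])$. Their paper culminates in the following theorem,
which is the result we reprove.

\begin{ThmPlain}[Novikov conjecture in $G$-theory, Theorem \ref{T:main}]
If $R$ is a Noetherian ring and $\Gamma$ is a group of finite asymptotic
dimension with finite $B\Gamma$, then the assembly map
\[
A_G\colon B\Gamma_+\wedge\Gnc(R)\longrightarrow\Gnc(R[\Gamma])
\]
has a left inverse in the homotopy category of spectra.
\end{ThmPlain}

No regularity is assumed of $R$. For regular $R$ the map $A_G$ factors
through the $K$-theory assembly map, which therefore splits too. That
splitting is due to Bartels \cite{Ba} and Carlsson--Goldfarb
\cite{CG04}, following work of Yu \cite{Yu98}. We do not use it.

The proof in \cite{CG11} first establishes excision for \emph{strict}
filtered modules. This requires cutting strict modules into strict
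pieces, putting an exact structure on a category of fractions, applying
Waldhausen's approximation theorem, and constructing a delooping. It then
develops an equivariant theory and concludes by asking that the arguments
of \cite{C95,CG04} be repeated in it.

We work instead in the exact category $\U(X)$ of \emph{all} filtered
modules over a space $X$, where every submodule is an admissible
subobject. Let $\T(X)$ be the thick subcategory of $D^b\U(X)$ generated
by the geometric modules $\bigoplus_{x\in X}P_x$. Maps out of a geometric
module are given by an explicit formula, and excision for
$H(X)=\Knc\T(X)$ follows from it in a few lines, for every $X$. The
modules of Carlsson and Goldfarb enter only through the next statement.

\begin{ThmPlain}[Theorem \ref{T:dom}]
If $X$ has finite asymptotic dimension, then every lean insular filtered
module over $X$ belongs to $\T(X)$.
\end{ThmPlain}

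This yields a map $\Gnc(R[\Gamma])\to H(\Gamma)^{h\Gamma}$. We compute
$H(\Gamma)$ in section \ref{S:ass} and deduce in section \ref{S:nov} that
the composite of this map with $A_G$ is an equivalence. No equivariant
homology theory is needed.

Section \ref{S:strict} is a supplement. It checks that the categories of
strict modules are exact, and it recovers the excision theorem of
\cite{CG11} for $R$-modules over spaces of finite asymptotic dimension.
That theorem is stated in \cite{CG11} for all proper metric spaces and for
more general coefficients. We do not reprove it in that generality, and
the splitting theorem does not require it.

Several ideas come from earlier work. Filtered modules and the conditions
on them are from \cite{CG11}, and geometric modules and the swindle along
a ray are from \cite{PW}. The closest precedents for Theorem \ref{T:dom}
are the finite resolutions of \cite{CG15,Go}, which require regularity
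assumptions on $R$. Our axioms are a variant of those of Bunke and Engel
\cite{BE}. Coarse homology theories with stable coefficients, and the
resulting injectivity theorems, are developed in \cite{BCKW,BEKW}. In
section \ref{S:ass} we follow Bunke's strategy \cite{Bu} of transferring
to a sequence of nerves and discarding finitely many terms. Such
sequences, with similar metrics, also occur in \cite{BLR}. We replace his
induction over skeleta, which rests on the decomposition and homotopy
theorems for hybrid coarse structures, by an induction on coordinates.
Descent by homotopy fixed points is Carlsson's method \cite{C95}.
Viewing coarse assembly as assembly with coefficients in a product goes
back to Yu \cite{Yu95}.

\section{Filtered modules and geometric modules}\label{S:filt}

Throughout, $R$ is a left Noetherian ring and $\Modf(R)$ is the category
of finitely generated left $R$-modules.

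\begin{Def}
A \emph{space} is a countable set with a metric, possibly taking the
value $\infty$, in which balls of finite radius are finite. We write
$S[r]$ for the closed $r$-neighborhood of a subset $S$, and $x[r]$ for
that of a point. A map $f$ is \emph{coarse} if its fibers are finite and
for each $r$ there is an $s$ such that $d(x,y)\le r$ implies
$d(fx,fy)\le s$. Two maps are \emph{close} if they are at bounded
distance. Let $\C$ be the category of spaces and closeness classes of
coarse maps. Its isomorphisms are the \emph{coarse equivalences}.

Products carry the sum metric, and the summands of a disjoint union are
infinitely far apart. The \emph{discrete} space $\delta W$ is the set $W$
with all nonzero distances infinite.

A family of subsets is \emph{$r$-disjoint} if distinct members are more
than $r$ apart. A space has \emph{asymptotic dimension at most $n$} if,
for every $r$, it is covered by $n+1$ families $\cU_0,\dots,\cU_n$ of
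nonempty sets, each family being $r$-disjoint and uniformly bounded.
\end{Def}

\begin{Def}[Carlsson--Goldfarb]
A \emph{filtered module} over $X$ is an $R$-module $F$ with submodules
$F(S)$, increasing in $S\subset X$, such that $F(\varnothing)=0$,
$F(X)=F$, and $F(S)$ is finitely generated for finite $S$. We assume $F$
countably generated in order to have an essentially small category. A
homomorphism $f\colon F\to G$ is \emph{bounded by $b$} if
$fF(S)\subset G(S[b])$ for all $S$. Filtered modules and bounded
homomorphisms form a category $\U(X)$.

A sequence $F'\xrightarrow{i}F\xrightarrow{p}F''$ in $\U(X)$ is
\emph{exact} if it is a short exact sequence of modules and there is a
$b$ such that, for all $S$,
\begin{equation}\label{E:exact}
i^{-1}F(S)\subset F'(S[b]),\qquad F''(S)\subset pF(S[b]).
\end{equation}
\end{Def}

A submodule $N\subset F$ is filtered by the intersections $N\cap F(S)$,
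and $F/N$ by the images of the $F(S)$. In particular, each $F(S)$ is
itself an object of $\U(X)$.

\begin{Lem}\label{L:exact}
$\U(X)$ is an exact category.
\end{Lem}

\begin{proof}
The filtrations just described provide kernels and cokernels. The exact
sequences are those isomorphic to some $N\to F\to F/N$, so they are
kernel--cokernel pairs. Each condition in \eqref{E:exact} is preserved by
composition. Let $f\colon G\to F''$ be bounded by $a$. For $z\in G(S)$
the element $fz$ lifts to $F(S[a+b])$, so the pullback of $p$ is
admissible. Now let $f\colon F'\to G$ be bounded by $a$. If $z\in G$ maps
into the $S$-part of the pushout, then $z=z'+fw$ with $z'\in G(S)$ and
$iw\in F(S)$. Hence $z\in G(S[a+b])$, and the pushout of $i$ is
admissible.
\end{proof}

\begin{Def}
A \emph{geometric module} is a sum $P=\bigoplus_{x\in X}P_x$ of finitely
generated modules, filtered by $P(S)=\bigoplus_{x\in S}P_x$. It is
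\emph{supported on $Z$} if $P=P(Z)$. Let $\T_Z$ be the thick subcategory
of the bounded derived category $D^b\U(X)$ generated by the geometric
modules supported on $Z$. We write $\T(X)$ for $\T_X$.
\end{Def}

See \cite{Ke} for derived categories of exact categories. We regard them
as stable $\infty$-categories, and $\Hom$ denotes homotopy classes of
maps. Moving the summands of a geometric module a bounded distance gives
an isomorphic object, so $\T_{Z[r]}=\T_Z$.

\begin{Lem}\label{L:ext}
For a geometric module $P$ and any filtered module $G$,
\[
\Hom_{D^b\U(X)}(P,\Sigma^nG)\cong
\colim_r\prod_{x\in X}\Ext^n_R\bigl(P_x,G(x[r])\bigr).
\]
\end{Lem}

\begin{proof}
A homomorphism $P\to G$ is bounded by $r$ exactly when it sends each
$P_x$ into $G(x[r])$. Thus
\[
\Hom_{\U(X)}(P,G)=\colim_r\prod_x\Hom_R\bigl(P_x,G(x[r])\bigr).
\]
By this and \eqref{E:exact}, $P$ is projective in $\U(X)$ when all $P_x$
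are free. In general, resolve each $P_x$ by finitely generated free
modules. The sum is a projective resolution of $P$ in $\U(X)$. The
formula follows because products and filtered colimits of abelian groups
are exact.
\end{proof}

\begin{Def}[Carlsson--Goldfarb]
A filtered module $F$ is \emph{$D$-lean}, respectively
\emph{$D$-insular}, if for all $S$ and $T$
\[
F(S)\subset\sum_{x\in S}F(x[D]),\quad\text{respectively}\quad
F(S)\cap F(T)\subset F(S[D]\cap T[D]).
\]
It is \emph{strict} if, for some $D$, it is $D$-insular and all the
filtered modules $F(S)$ are $D$-lean.
\end{Def}

In \cite{CG11} the constant for $F(S)$ is an order preserving function of
$S$. This is the same condition, since the value at $X$ serves for all
$S$. Geometric modules are strict. Being lean or insular for some $D$ is
invariant under isomorphism.

\begin{Lem}\label{L:cut}
Let $F$ be $D$-lean and $D$-insular. Let $T$ be the union of a uniformly
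bounded $6D$-disjoint family $\cU$, and let $S\subset X$. Then the
canonical map
\[
F(S\cup T)\longrightarrow F/F(S[3D])
\]
factors in $\U(X)$ through a geometric module $P$. If $F=F(Z)$, then $P$
lies in $\T_Z$.
\end{Lem}

\begin{proof}
For $V\in\cU$ let $P_V$ be the image of $F(V[2D])$ in $F/F(S[3D])$,
placed at some point of $V$. Put $P=\bigoplus_VP_V$. The sum map
$P\to F/F(S[3D])$ is bounded.

Let $W\subset X$ and $z\in F(S\cup T)\cap F(W)$. Insularity puts $z$ in
$F((S\cup T)[D]\cap W[D])$. Leanness then gives a finite sum
\[
z=z_S+\sum_Vz_V,\qquad z_S\in F(S[2D]),\quad z_V\in F(V[2D]),
\]
in which $z_V=0$ unless $V[D]$ meets $W[D]$. In any such expression for
$0$, with no restriction on the $V$ that occur, insularity gives
\[
z_V\in F(V[2D])\cap F\bigl((S\cup(T\setminus V))[2D]\bigr)
\subset F(S[3D]).
\]
So the class of $z_V$ in $P_V$ depends only on $z$. Taking $W=X$, these
classes define a homomorphism $F(S\cup T)\to P$ lifting the canonical
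map. The case of general $W$ shows that it is bounded. Finally, if
$F=F(Z)$, then insularity gives $P_V=0$ unless $V[3D]$ meets $Z[D]$.
\end{proof}

\begin{Thm}\label{T:dom}
If $X$ has finite asymptotic dimension, then every lean insular module
$F$ belongs to $\T(X)$. If $F=F(Z)$, then $F$ belongs to $\T_Z$.
\end{Thm}

\begin{proof}
It suffices to prove the second assertion. Let $F$ be $D$-lean and
$D$-insular. Cover $X$ by uniformly bounded $6(n+1)D$-disjoint families
$\cU_0,\dots,\cU_n$ with unions $T_0,\dots,T_n$, and put
\[
S_j=(T_j\cup\dots\cup T_n)[3jD].
\]
Then $S_0=X$ and $S_{n+1}=\varnothing$. Apply Lemma \ref{L:cut} with
$T=T_j[3jD]$ and $S=(T_{j+1}\cup\dots\cup T_n)[3jD]$. It shows that
$F(S_j)\to F/F(S_{j+1})$ vanishes in the Verdier quotient
$D^b\U(X)/\T_Z$. In that quotient the inclusion $F(S_j)\to F$ therefore
factors through the inclusion $F(S_{j+1})\to F$. By induction $\id_F$
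factors through $F(\varnothing)=0$. Since $\T_Z$ is thick, it contains
$F$.
\end{proof}

\section{Controlled excision}\label{S:exc}

Call an exact functor \emph{dense} if it is fully faithful and its image
generates the target as a thick subcategory. For an exact category
$\mathbf{E}$ put $\Knc\mathbf{E}=\Knc D^b\mathbf{E}$, and let
$\Gnc(R)=\Knc\Modf(R)$. Colimits of spectra are homotopy colimits. We use
the following two results.

\begin{Thm}[Localization, {\cite{Sch}, \cite[\S9]{BGT}}]\label{T:loc}
Nonconnective $K$-theory of small stable $\infty$-categories inverts
dense functors, preserves filtered colimits and finite products, and
sends a Verdier sequence
$\mathcal{A}\to\mathcal{B}\to\mathcal{B}/\mathcal{A}$ to a cofiber
sequence.
\end{Thm}

\begin{Thm}[Products, {\cite[Theorem 1.2]{KW}}]\label{T:prod}
For any family of exact categories, the map
$\Knc(\prod_i\mathbf{E}_i)\to\prod_i\Knc\mathbf{E}_i$ is an equivalence.
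\end{Thm}

A coarse map $f$ induces an exact functor $f_*$ by
$(f_*F)(S)=F(f^{-1}S)$, and $f_*$ preserves geometric modules. If $f$ and
$g$ are close, the identity maps of the underlying modules give
$f_*\cong g_*$. These isomorphisms are strictly compatible with all
compositions. Hence
\[
H(X)=\Knc\T(X)
\]
is a functor from $\C$ to the $\infty$-category of spectra.

For a countable set $W$, the functor
$D^b(\prod_W\Modf(R))\to\T(\delta W)$ is dense by Lemma \ref{L:ext}.
Theorem \ref{T:prod} then gives
\begin{equation}\label{E:disc}
H(\delta W)\simeq\prod_W\Gnc(R).
\end{equation}
On homotopy groups, a coarse map of discrete spaces acts by summation
over its fibers.

For countable disjoint unions we also have the exact functors
\[
\begin{aligned}
\tau&\colon\U(X)\to\U\bigl(\textstyle\bigsqcup_jX\bigr),&
(\tau F)\bigl(\textstyle\bigsqcup_jS_j\bigr)&=\textstyle\bigoplus_jF(S_j),\\
\rho_m&\colon\U\bigl(\textstyle\bigsqcup_jY_j\bigr)\to\U(Y_m),&
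(\rho_mF)(S)&=F(S).
\end{aligned}
\]
They preserve geometric modules, and $\rho_m\tau\cong\id$. They are
natural in $X$ and in the sequence $(Y_j)$, compatibly with the
isomorphisms $f_*\cong g_*$.

\begin{Def}\label{D:cht}
A \emph{coarse homology theory} is a functor $E$ from spaces and coarse
maps to spectra with $E(\varnothing)=0$ and the following properties.
\begin{enumerate}
\item[(a)] $E$ inverts coarse equivalences.
\item[(b)] If $X=Y\cup Z$, then the colimit over $r$ of the squares
\[
\begin{CD}
E(Y[r]\cap Z[r]) @>>> E(Y[r])\\
@VVV @VVV\\
E(Z[r]) @>>> E(X)
\end{CD}
\]
is a homotopy pushout.
\item[(c)] $E(X\times\N)=0$.
\item[(d)] Let $d_1\ge d_2\ge\dots\ge d$ be metrics on a space $(X,d)$
such that $d_r(x,y)=d(x,y)$ whenever $d(x,y)\le r$. Then
$\colim_rE(X,d_r)\simeq E(X,d)$.
\end{enumerate}
\end{Def}

By (b), such a functor takes finite disjoint unions to sums.

\begin{Thm}[Excision]\label{T:exc}
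$H$ is a coarse homology theory.
\end{Thm}

\begin{proof}
We have seen (a). For (b), first note that $\T(W)\to\T_W$ is dense for
every $W\subset X$, by Lemma \ref{L:ext}. Put
$\mathcal{N}=\bigcup_r\T_{Y[r]\cap Z[r]}$, which lies in both $\T_Y$ and
$\T_Z$. By Theorem \ref{T:loc} it suffices to show that
\[
\T_Y/\mathcal{N}\times\T_Z/\mathcal{N}\longrightarrow\T(X)/\mathcal{N}
\]
is dense. Each factor embeds fully faithfully, and together they
generate. By symmetry, it remains to show that every map $P\to\Sigma^nQ$
in the quotient is zero when $P$ and $Q$ are geometric modules supported
on $Y$ and $Z$.

Let $Q^r=Q/Q(Y[r])$. The map $Q\to Q^r$ is invertible modulo
$\mathcal{N}$. By Lemma \ref{L:ext},
\[
\colim_r\Hom(A,\Sigma^nQ^r)=0\quad\text{for all }n
\]
when $A$ is a geometric module supported on $Y$. The same then holds for
every $A$ in $\T_Y$. A map in the quotient is represented by
$P\leftarrow A\to\Sigma^nQ$, where the first arrow has its cone in
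$\mathcal{N}$. So $A$ is in $\T_Y$, and the second arrow vanishes in some
$\Sigma^nQ^r$. This proves (b).

For (c), let $s(x,i)=(x,i+1)$. The functor $L=\bigoplus_{j\ge0}s^j_*$ is
$\tau$ followed by pushforward along the coarse map $\bigsqcup_js^j$, so
it acts on $\T(X\times\N)$. Since $s$ is close to the identity,
$L\cong\id\oplus s_*L\cong\id\oplus L$. Hence the identity of
$H(X\times\N)$ is null.

In (d), the metrics $d_r$ and $d$ have the same balls of radius $r$. So
Lemma \ref{L:ext} shows that $\colim_r\T(X,d_r)\to\T(X,d)$ is dense.
\end{proof}

\section{Coarse assembly theorem}\label{S:ass}

\begin{Def}
Let $X^r_\bullet$ be the simplicial set of tuples $(x_0,\dots,x_p)$ in
$X$ of diameter at most $r$. The vertex maps $\delta X^r_p\to X$ are
coarse and close to one another, so they give an augmentation in $\C$.
The induced natural map
\[
H^{\%}(X)=\colim_r\bigl|H(\delta X^r_\bullet)\bigr|\longrightarrow H(X)
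\]
is the \emph{coarse assembly map}. Let $\Phi(X)$ be its cofiber.
\end{Def}

If $X$ is discrete, then $X^r_\bullet$ is constant and $\Phi(X)=0$. The
formation of $\delta X^r_\bullet$ commutes with disjoint unions, so
$\tau$ and $\rho_m$ induce natural maps on $\Phi$, with
$\rho_m\tau\simeq\id$.

\begin{Prop}
$\Phi$ is a coarse homology theory.
\end{Prop}

\begin{proof}
It suffices to prove this for $H^{\%}$. By \eqref{E:disc}, the skeleton
filtration gives a convergent spectral sequence for $\pi_*H^{\%}(X)$. Its
$E^2$-term is the homology of the ordinary coarse chain complexes
\[
C_\bullet(X)=\colim_r\prod_{X^r_\bullet}\pi_q\Gnc(R).
\]
The prism operator makes close maps chain homotopic, which gives (a). If
$X=Y\cup Z$, a tuple of diameter at most $r$ lies in $Y[r]$ or in $Z[r]$.
Hence
\[
0\to C_p(Y[r]\cap Z[r])\to C_p(Y[r])\oplus C_p(Z[r])\to C_p(X)\to0
\]
becomes exact in the colimit. So the square in (b) is a pushout in each
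simplicial degree. The locally finite sum $L=\sum_{j\ge0}s^j_*$ is a
chain map of $C_\bullet(X\times\N)$ with $L=\id+s_*L$, which gives (c).
In (d), the two sides have the same chain complexes.
\end{proof}

For a sequence of spaces $Y=(Y_m)_{m\ge1}$, let $\Psi(Y)$ be the cofiber
of
\[
\colim_M\Phi\Bigl(\bigsqcup_{m\le M}Y_m\Bigr)\longrightarrow
\Phi\Bigl(\bigsqcup_mY_m\Bigr).
\]
This is functorial for sequences of maps whose union is coarse, and it
inherits (a), (b) and (c). It does not change when finitely many terms
are discarded.

\begin{Lem}\label{L:null}
We have $\Psi(Y)=0$ in each of the following cases.
\begin{enumerate}
\item Distinct points of $Y_m$ are at least $m$ apart.
\item There are subspaces $Y'_m\subset Y_m$ with $\Psi(Y')=0$ and maps
$\eta_m\colon Y_m\times\{0,\dots,m\}\to Y_m$, with coarse union, such
that $\eta_m(-,0)=\id$ and $\eta_m(-,m)$ has image in $Y'_m$.
\end{enumerate}
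\end{Lem}

\begin{proof}
(1) Define $d_r$ on $\bigsqcup Y_m$ by making the terms with $m>r$
discrete. Then $\Phi(\bigsqcup Y_m,d_r)\simeq\Phi(\bigsqcup_{m\le r}Y_m)$,
and (d) applies.

(2) Cut $Y_m\times\N$ along $Y_m\times\{m\}$. By (c), $\Psi$ vanishes on
the whole sequence and on the upper parts. By (a) and (b), the inclusions
$Y_m\times\{m\}\subset Y_m\times\{0,\dots,m\}$ then induce an equivalence
on $\Psi$, and hence so do the projections to $Y_m$. The two end
inclusions are sections of the projections, so they induce the same map.
Therefore the identity of $\Psi(Y)$ factors through $\Psi(Y')$.
\end{proof}

\begin{Thm}[Coarse assembly]\label{T:ass}
If $X$ has finite asymptotic dimension, then $H^{\%}(X)\to H(X)$ is an
equivalence.
\end{Thm}

\begin{proof}
Rounding distances up, we may assume that the finite ones are integers.
For each $m\ge1$ cover $X$ by uniformly bounded $4m$-disjoint families
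$\cU_0,\dots,\cU_n$, with $n$ independent of $m$. Let $\cU$ be their
disjoint union, and let $b_m\ge1$ bound the diameters of the sets
$V[2m]$, $V\in\cU$.

Let $Y_m$ consist of the pairs $(x,y)$, where $x\in X$ and
$y\colon\cU\to\{0,\dots,2m\}$, such that $y$ attains the value $2m$ and
$y(V)=0$ unless $x\in V[2m]$. Give it the metric
\[
\max_V|y(V)-y'(V)|+d(x,x')/b_m.
\]
On each $\cU_i$ the function $y$ is nonzero at most once. Let $t_i$ be
that nonzero value, or $0$ if there is none. The functions $t_i$ are
$1$-Lipschitz. The projection $Y_m\to X$ has finite fibers, so $Y_m$ is a
space and the projection is coarse. It has the $2$-Lipschitz section
\[
f_m(x)=\bigl(x,\ V\mapsto\max\{0,2m-d(x,V)\}\bigr).
\]

We claim that $\Psi(Y)=0$. For $a=(a_0,\dots,a_{k-1})\in\{0,1,2\}^k$, let
$Y(a)$ be the sequence of subspaces defined by $t_i=a_im$ for $i<k$. We
prove $\Psi(Y(a))=0$ by descending induction on $k$. The claim is the case
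$k=0$.

Let $k=n+1$. Two points of $Y(a)_m$ are at most $1$ apart if they have the
same $y$, and at least $m$ apart otherwise. Choosing one point for each
$y$ gives a coarsely equivalent sequence to which Lemma \ref{L:null}(1)
applies.

Let $k\le n$. Write $Y(a)=Y^-\cup Y^+$, where $t_k\le m$ on $Y^-$ and
$t_k\ge m$ on $Y^+$. At time $j\in\{0,\dots,m\}$, replace the nonzero
value $u$ of $y$ on $\cU_k$, if there is one, by
\[
\max\{u-j,0\}\ \text{ on }Y^-,\qquad\min\{u+j,2m\}\ \text{ on }Y^+.
\]
On $Y^-$ the value $2m$ is attained outside $\cU_k$, so it is not lost.
Both homotopies are $2$-Lipschitz and leave $x$ fixed. They deform $Y^-$
into $Y(a,0)$ and $Y^+$ into $Y(a,2)$. Lemma \ref{L:null}(2) and the
inductive hypothesis give $\Psi(Y^\pm)=0$.

On the subspace $Y^-[r]\cap Y^+[r]$ of $Y(a)$ we have $|t_k-m|\le r$. For
$m>r$ this implies $0<t_k<2m$, so resetting $t_k$ to $m$ gives a point of
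$Y(a,1)$ within distance $r$. Thus
$\Psi(Y^-[r]\cap Y^+[r])\simeq\Psi(Y(a,1))=0$. Excision now gives
$\Psi(Y(a))=0$, and the claim follows.

Let $\alpha\in\pi_*\Phi(X)$. The map $\bigsqcup f_m$ is coarse, so we may
form
\[
\beta=\bigl(\textstyle\bigsqcup f_m\bigr)_*\tau\alpha
\in\pi_*\Phi\bigl(\bigsqcup Y_m\bigr).
\]
By the claim, $\beta$ comes from finitely many terms. Hence
$(f_m)_*\alpha=\rho_m\beta=0$ for large $m$. Since $f_m$ has a coarse
left inverse, $\alpha=0$.
\end{proof}

\section{Homotopy fixed points and the Novikov conjecture}\label{S:nov}

Let $\Gamma$ be a finitely generated group with a left invariant word
metric.

\begin{Def}[Carlsson--Goldfarb]
A finite generating set $\Omega$ of an $R[\Gamma]$-module $F$ defines the
filtration $F(S)=\langle S\Omega\rangle_R$. The category $\B(R[\Gamma])$
consists of the modules which are strict for some $\Omega$, with all
$R[\Gamma]$-homomorphisms. Its exact sequences are those which are exact
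in $\U(\Gamma)$. Put $\Gnc(R[\Gamma])=\Knc\B(R[\Gamma])$.
\end{Def}

A homomorphism $F\to G$ sends $\Omega$ into some $G(e[b])$, and is then
bounded by $b$ by equivariance. So the choice of $\Omega$ does not affect
the isomorphism class in $\U(\Gamma)$, and we have an exact functor
$\B(R[\Gamma])\to\U(\Gamma)$.

Let $\Gr$ be the category of $R[\Gamma]$-modules with a decomposition
$P=\bigoplus_{x\in\Gamma}P_x$ into finitely generated $R$-modules such
that $\gamma P_x=P_{\gamma x}$. Its morphisms preserve the decomposition.
Write $\Gamma'$ for a second copy of $\Gamma$, acting by right
translations. It acts on $\Gr$ by reindexing the summands, without
changing the module. The functor $P\mapsto R\otimes_{R[\Gamma]}P\cong P_e$
is a $\Gamma'$-invariant equivalence $\Gr\to\Modf(R)$. The forgetful
functor $\Gr\to\B(R[\Gamma])$ is exact and also $\Gamma'$-invariant.

\begin{Def}
The \emph{assembly map} is the resulting map
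\[
A_G\colon B\Gamma_+\wedge\Gnc(R)\simeq(\Knc\Gr)_{h\Gamma'}
\longrightarrow\Gnc(R[\Gamma]).
\]
\end{Def}

This is the usual assembly map, given by the functor
$N\mapsto R[\Gamma]\otimes_RN$ together with its automorphisms by right
multiplication. On projective modules the same construction gives the
$K$-theory assembly map. So for regular $R$, the map $A_G$ is $K$-theory
assembly followed by the Cartan map, as in \cite[\S5]{CG11}.

Put $M=H(\delta\Gamma)$, with its action of $\Gamma\times\Gamma'$. Right
translations of $\Gamma$ are close to the identity. Hence
$\delta\Gamma\to\Gamma$ is $\Gamma$-equivariant and $\Gamma'$-invariant
in $\C$, and it induces a map of spectra with $\Gamma$-action
\[
\mu\colon M_{h\Gamma'}\longrightarrow H(\Gamma).
\]

\begin{Lem}\label{L:bar}
The underlying map of $\mu$ is the coarse assembly map of $\Gamma$.
\end{Lem}

\begin{proof}
The set $\Gamma^r_p$ is a finite union of left orbits
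\[
\{(x,x\gamma_1,\dots,x\gamma_1\cdots\gamma_p)\mid x\in\Gamma\},
\]
and every $(\gamma_1,\dots,\gamma_p)$ occurs for large $r$. Identifying
each orbit with $\Gamma$ by its initial vertex gives
$\colim_rH(\delta\Gamma^r_p)\simeq\bigoplus_{\Gamma^p}M$. On each orbit
the zeroth face becomes right translation by $\gamma_1$, and the other
faces and the degeneracies become identities. This is the bar
construction for $M_{h\Gamma'}$, augmented by $\delta\Gamma\to\Gamma$.
\end{proof}

\begin{Thm}[Novikov conjecture in $G$-theory]\label{T:main}
If $\Gamma$ has finite asymptotic dimension and a finite classifying
space, then $A_G$ is a split injection for every Noetherian ring $R$.
\end{Thm}

\begin{proof}
Consider the square of exact functors
\[
\begin{CD}
\Gr @>>> \B(R[\Gamma])\\
@VVV @VVV\\
\U(\delta\Gamma) @>>> \U(\Gamma).
\end{CD}
\]
Let $\Gamma$ act trivially on the top row and by left translations on the
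bottom row. Let $\Gamma'$ act as above on the left column and trivially on
the right column. All these functors preserve the underlying $R$-module.
The square commutes $\Gamma\times\Gamma'$-equivariantly: the structure
isomorphisms $\gamma_*F\cong F$ of the vertical functors, for
$\gamma\in\Gamma$, are multiplication by $\gamma$, and all other
structure isomorphisms are identity maps of modules.

By Theorem \ref{T:dom}, the right vertical functor sends
$D^b\B(R[\Gamma])$ into $\T(\Gamma)$. We obtain a commutative square
\[
\begin{CD}
(\Knc\Gr)_{h\Gamma'} @>{A_G}>> \Gnc(R[\Gamma])\\
@VVV @VVV\\
(M^{h\Gamma})_{h\Gamma'} @>>> H(\Gamma)^{h\Gamma}.
\end{CD}
\]

By \eqref{E:disc}, $M\simeq\prod_\Gamma\Gnc(R)$ is coinduced as a
spectrum with $\Gamma$-action. So projection to the factor at $e$ is an
equivalence $M^{h\Gamma}\to\Gnc(R)$. Its composite with
$\Knc\Gr\to M^{h\Gamma}$ is induced by the equivalence $P\mapsto P_e$.
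Hence the left vertical map is an equivalence.

The bottom map is the composite
\[
(M^{h\Gamma})_{h\Gamma'}\longrightarrow(M_{h\Gamma'})^{h\Gamma}
\xrightarrow{\ \mu^{h\Gamma}\ }H(\Gamma)^{h\Gamma}.
\]
Since $B\Gamma$ is finite, $(-)^{h\Gamma}$ is a finite limit and commutes
with colimits of spectra. So the first arrow is an equivalence. The
second is an equivalence by Lemma \ref{L:bar} and Theorem \ref{T:ass}.
The right vertical map therefore provides a left inverse of $A_G$.
\end{proof}

\begin{Rem}
The proof uses only that the objects of the target are equivariant, lean
and insular, and that its exact sequences are exact in $\U(\Gamma)$. So
it also applies to the fixed point category
$\B_{\Gamma,0}(\Gamma,R)^\Gamma$ of \cite[\S5]{CG11}. The target may also
be delooped in the manner of \cite{PW}, by equivariant modules over
$\Gamma\times\Z^k$. Indeed, Theorem \ref{T:dom} maps that delooping to
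$\colim_k\Omega^kH(\Gamma\times\Z^k)^{h\Gamma}$, which is
$H(\Gamma)^{h\Gamma}$ by Theorem \ref{T:exc}.
\end{Rem}

\section{Excision for strict modules}\label{S:strict}

Let $\B(X)\subset\U(X)$ be the full subcategory of objects isomorphic to
strict ones. For $Z\subset X$, let $\B_Z\subset\B(X)$ consist of the $F$
with $F=F(Z[r])$ for some $r$. A proper metric space is coarsely
equivalent to a maximal $1$-separated subset, which is a space in our
sense. Pushforward along this equivalence identifies the categories of
\cite{CG11} with these.

\begin{Prop}
$\B(X)$, $\B_Z$ and $\B(R[\Gamma])$ are exact categories.
\end{Prop}

\begin{proof}
Let $F'\subset F\xrightarrow{p}F''$ be exact, with $b$ bounding both maps
and satisfying \eqref{E:exact}. Suppose $F'$ and $F''$ are $D$-lean. For
$z\in F(S)$, the element $pz$ has a lift
$y\in\sum_{x\in S}F(x[D+2b])$, and $z-y\in F'(S[D+3b])$. So $F$ is
$(2D+4b)$-lean. Suppose $F'$ and $F''$ are $D$-insular. For
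$z\in F(S)\cap F(T)$, the element $pz$ has a lift
$y\in F(S[D+2b]\cap T[D+2b])$, and
$z-y\in F'(S[D+3b])\cap F'(T[D+3b])$. So $F$ is $(2D+4b)$-insular.

Now let $F'$ and $F''$ be strict with constant $D$. Put $c=D+b$ and,
adapting \cite[\S2]{CG11},
\[
\widehat F(S)=\bigl(F(S[c])\cap p^{-1}F''(S)\bigr)+F'(S[c+b]).
\]
Then $F(S)\subset\widehat F(S[b])$ and $\widehat F(S)\subset F(S[c+2b])$,
so $\widehat F\cong F$. By insularity, $F''(S)\cap F''(W)$ lifts to
$F(S[c]\cap W[c])$. Hence $F'(S[c+b])\to\widehat F(S)\to F''(S)$ is exact
in $\U(X)$, with a constant independent of $S$. By the first paragraph,
$\widehat F$ is strict. Thus $\B(X)$ is closed under extensions, and by
\eqref{E:exact} so is $\B_Z$.

The proof of Lemma \ref{L:exact} applies equally to equivariant filtered
modules over $\Gamma$. If the sequence above is equivariant and $F'$,
$F''$ are filtered by generating sets $\Omega'$, $\Omega''$, then
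$\widehat F$ is the filtration defined by $e[c+b]\Omega'$ together with
lifts of $\Omega''$ to $F(e[b])$. So $\B(R[\Gamma])$ is closed under
extensions as well.
\end{proof}

\begin{Prop}\label{P:strict}
If $X$ has finite asymptotic dimension, then $D^b\B_Z\to\T_Z$ is dense.
Hence $\Knc\B_Z\simeq H(Z)$.
\end{Prop}

\begin{proof}
The functor exists by Theorem \ref{T:dom}, and its image contains the
generators. We show that each strict $F$ in $\B_Z$ fits in an exact
sequence $N\to P\xrightarrow{\pi}F$ in $\B_Z$ with $P$ projective in
$\U(X)$. Then the same resolutions compute $\Ext$ in both categories,
which gives full faithfulness.

Let $D$ be the constant of $F$. Choose surjections $P_x\to F(x[D])$ from
finitely generated free modules, with $P_x=0$ when $F(x[D])=0$. Leanness
makes $\pi$ an admissible epimorphism, and insularity shows that $P$ is
supported on some $Z[r]$. Put $N=\ker\pi$ and
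\[
P_S=\bigoplus_{x\in S[3D]}\bigl(P_x\cap\pi^{-1}F(S)\bigr),\qquad
\widehat N(S)=N\cap P_S.
\]
Then $N(S)\subset\widehat N(S[D])$ and $\widehat N(S)\subset N(S[3D])$,
so $\widehat N\cong N$. As a submodule of $P$, the module $N$ is insular.
It remains to show that the $\widehat N(S)$ are lean, uniformly in $S$.
The argument is of the kind used in \cite{Go}.

By strictness, $F(S)\cap F(W)\subset\pi P_S(W)$ for all $W$. Let
$z\in\widehat N(S)$ be supported on a disjoint union $W_1\cup W_2$, with
restrictions $z_1$ and $z_2$. Then
\[
\pi z_1=-\pi z_2\in F(S)\cap F(W_1[2D]\cap W_2[2D]),
\]
so $\pi z_1=\pi u$ for some $u\in P_S(W_1[2D]\cap W_2[2D])$. Thus
$z=(z_1-u)+(z_2+u)$ is a sum of elements of $\widehat N(S)$ supported on
$W_1[2D]$ and $W_2[2D]$. If these two sets are disjoint, then $u=0$.

Cover $X$ by $n+1$ uniformly bounded $(4n+4)D$-disjoint families $\cU_i$
with unions $T_i$. Splitting $n$ times writes an element of
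$\widehat N(S)$ supported on $W$ as a sum of elements of $\widehat N(S)$
supported on the sets $(W\cap T_i)[2nD]$. By the case $u=0$, the
restriction of the $i$th summand to each $(W\cap V)[2nD]$, $V\in\cU_i$,
is again in $\widehat N(S)$. These sets lie in balls of a fixed radius
about points of $W$, as required.
\end{proof}

\begin{Cor}[Nonconnective excision]
If $X=X_1\cup X_2$ is a proper metric space of finite asymptotic
dimension, then
\[
\begin{CD}
\Knc(\B_{X_1}\cap\B_{X_2}) @>>> \Knc\B_{X_1}\\
@VVV @VVV\\
\Knc\B_{X_2} @>>> \Knc\B(X)
\end{CD}
\]
is a homotopy pushout. Its terms agree with the deloopings used in
\cite[\S4]{CG11}.
\end{Cor}

\begin{proof}
By insularity, $\B_{X_1}\cap\B_{X_2}=\bigcup_r\B_{X_1[r]\cap X_2[r]}$.
Now apply Proposition \ref{P:strict} and Theorem \ref{T:exc}. The
delooping of $\B_Z$ in \cite{CG11} is
$\colim_k\Omega^kK(\B_{Z\times\Z^k})$. Since $K\to\Knc$ is an isomorphism
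in positive degrees, this is $\colim_k\Omega^kH(Z\times\Z^k)$, which is
$H(Z)$ by Theorem \ref{T:exc}. The case of the intersection follows by
taking the colimit over $r$.
\end{proof}

\end{document}
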